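\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\numberwithin{equation}{section}
\def\bT{\mathbb T}\def\bE{\mathbb E}\def\bC{\mathbb C}\def\bN{\mathbb N}
\def\cF{\mathcal F}\def\cG{\mathcal G}\def\cH{\mathcal H}
\def\re{\operatorname{Re}}\def\im{\operatorname{Im}}
\def\tn#1{|\!|\!|#1|\!|\!|}

\begin{document}
\title{Sharp Davis Decompositions for Hardy Martingales and the Limits of PL-Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the strong Davis decomposition for vector valued Hardy martingales
for all $0<p<\infty$, with the optimal threshold and the optimal order of the
constant. We characterize the Banach spaces in which the Davis and Garsia
inequality holds, and construct a $2$-uniformly PL-convex space in which it
fails for every exponent. That space has no equivalent uniformly Hardy convex norm.
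\end{abstract}
\tableofcontents

\section{Introduction}

Hardy martingales entered Banach space theory through the work of B.~Maurey
\cite{ma1} and J.~Bourgain \cite{b1}, and were studied systematically by
D.~J.~H.~Garling \cite{gar}. The books \cite{mbook,pis} describe their uses.

\paragraph{Decompositions of Hardy martingales} which improve on the classical
one of B.~Davis \cite{davis} are due to P.~F.~X.~M\"uller, in \cite{m1} for
scalars and in \cite{m3} for an arbitrary complex Banach space $X$. By
\cite[Theorems 3.4, 3.5]{m3}, an $X$ valued Hardy martingale $F$ is a sum
$G+B$ of Hardy martingales with
\begin{equation}\label{i1}
\|\Delta G_k\|\le 24\|F_{k-1}\|\quad\text{and}\quad
\bE\sum\|\Delta B_k\|\le 8\sup\bE\|F_k\| .
\end{equation}
Let $2\le q<\infty$. The hypothesis $\cH(q)$ of \cite{m3} asks that for each
$M$ there be $\delta>0$ with
\begin{equation}\label{i2}
\int_\bT\|z+g\|\,dm\ge\Big(1+\delta\int_\bT\|g\|^q\,dm\Big)^{1/q}
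\end{equation}
whenever $\|z\|=1$, $g\in H^\infty_0(\bT,X)$ and $\|g\|_\infty\le M$. Under
$\cH(q)$, \cite[Theorem 3.7]{m3} gives a decomposition satisfying the Davis
and Garsia inequality
\begin{equation}\label{i3}
\bE\Big(\sum\bE_{k-1}\|\Delta G_k\|^q\Big)^{1/q}+\bE\sum\|\Delta B_k\|
\le C\sup\bE\|F_k\| .
\end{equation}

\paragraph{Complex uniform convexity} has two established forms. The uniform
PL-convexity of W.~Davis, Garling and N.~Tomczak-Jaegermann \cite{dgt} tests
the norm on the functions $z+\zeta y$, $\zeta\in\bT$. The uniform Hardy
convexity of Q.~Xu \cite{x1,x2} tests it on all analytic functions, as
\eqref{i2} does. Xu related the second form, through equivalent quasi-norms,
to Hardy martingale cotype. Both forms occur in his Littlewood--Paley theory
\cite{x3}. Hardy convexity implies PL-convexity. To the best of our knowledge
the converse has remained undecided.

\paragraph{In this paper} we answer three questions raised by \eqref{i1} and
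\eqref{i3}.
\begin{enumerate}
\item Which numbers $\lambda$ may replace $24$ in \eqref{i1}, and which
exponents $p$ may replace $1$?

Exactly the numbers $\lambda>2$ are admissible. For each of them Theorem
\ref{main} gives one decomposition such that, for all $0<p<\infty$,
$$\|\Delta G_k\|\le\lambda\|F_{k-1}\|\quad\text{and}\quad
\Big\|\sum\|\Delta B_k\|\Big\|_p\le C_p\frac{\lambda}{\lambda-2}\sup\|F_k\|_p .$$
We obtain $C_1=4$. The factor $\lambda/(\lambda-2)$ has the right order for
every $p$ (Theorem \ref{sharp}). In place of the Brownian stopping times of
\cite{m3} we use explicit scalar multipliers.

\item For which spaces does \eqref{i3} hold?

Hardy martingale cotype $q$ is necessary and sufficient, and it gives
\eqref{i3} in every $L^p$ (Theorem \ref{dg}). This follows from Theorem
\ref{main} by known extrapolation methods.

\item Does \eqref{i3} survive if \eqref{i2} is assumed only for
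$g(\zeta)=\zeta y$?

It does not. Theorem \ref{ex} gives a reflexive, $2$-uniformly PL-convex space
in which \eqref{i3} fails for every $q$. The example shows that uniform
PL-convexity does not imply uniform Hardy convexity, even after renorming.
\end{enumerate}
We do not determine the exact best constants, nor whether \eqref{i3} implies
$\cH(q)$ for some equivalent norm.

\section{Preliminaries}

\paragraph{Hardy spaces.} Let $m$ be the normalized measure on the circle
$\bT$. The space $H^p(\bT,X)$ consists of the Bochner $L^p$ functions whose
negative Fourier coefficients vanish, and $H^p_0(\bT,X)$ of those which also
have mean zero. Jensen's inequality, applied to a functional norming $z$, gives
\begin{equation}\label{jensen}
\log\|z\|\le\int_\bT\log\|z+h\|\,dm,\qquad z\in X,\ h\in H^1_0(\bT,X).
\end{equation}
The conjugate function of a real $a\in L^2(\bT)$ is denoted by $\tilde a$.
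It satisfies $\|\tilde a\|_2\le\|a\|_2$.

\paragraph{Hardy martingales.} On $\bT^\bN$ let $\cF_k$ be generated by the
first $k$ coordinates, with conditional expectation $\bE_k$. An integrable
$X$ valued martingale $F=(F_k)_{k=0}^n$ is a Hardy martingale if each
$\Delta F_k=F_k-F_{k-1}$ lies in $H^1_0(\bT,X)$ as a function of the $k$-th
variable. Our constants never depend on $n$, and the decomposition below
extends to infinite martingales by monotone convergence. Write
$\|F_n\|_p=(\bE\|F_n\|^p)^{1/p}$ and $F^*=\max_k\|F_k\|$. By \eqref{jensen},
$(\|F_k\|^\alpha)$ is a submartingale for $0<\alpha\le1$. Doob's inequality
with $\alpha\to0$ gives Garling's estimate \cite{gar},
\begin{equation}\label{max}
\bE(F^*)^p\le e\,\bE\|F_n\|^p,\qquad 0<p<\infty .
\end{equation}
We say that $X$ has \emph{Hardy martingale cotype} $q$ if there is $C$ such
that all $X$ valued Hardy martingales satisfy
\begin{equation}\label{cot}
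\sum_{k=1}^n\bE\|\Delta F_k\|^q\le C^q\,\bE\|F_n\|^q .
\end{equation}

\paragraph{Increasing processes.} Let $0=A_0\le A_1\le\dots\le A_n$ be
integrable and adapted to a filtration $(\cG_j)$, and let $Y\ge0$. Garsia's
lemma \cite{sia} states that, for $1\le r<\infty$,
\begin{equation}\label{garsia}
\bE(A_n-A_{j-1}|\cG_j)\le\bE(Y|\cG_j)\ \ (1\le j\le n)
\quad\Longrightarrow\quad\|A_n\|_r\le r\|Y\|_r .
\end{equation}
For adapted $\xi_k\ge0$ and $q\ge1$ we have, by \cite[Theorem 20.1]{bur},
\begin{equation}\label{bg}
\bE\Big(\sum\xi_k\Big)^{1/q}\le2\,\bE\Big(\sum\bE_{k-1}\xi_k\Big)^{1/q}.
\end{equation}

\section{Sharp Hardy Martingale Decompositions}

\subsection{The Strong Davis Decomposition for All Exponents}

In this subsection $X$ is any complex Banach space, $\lambda>2$, and
$K=\lambda/(\lambda-2)$.

\begin{theor}\label{main}
Every $X$ valued Hardy martingale $F=(F_k)_{k=0}^n$ is a sum $G+B$ of Hardy
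martingales with $B_0=0$ such that
\begin{gather}
\|\Delta G_k\|\le\lambda\|F_{k-1}\|,\qquad
\|\Delta G_k\|\le\tfrac\lambda2\|\Delta F_k\|,\label{m1}\\
\bE\sum_{k=1}^n\|\Delta B_k\|\le4K\,(\bE\|F_n\|-\|F_0\|),\label{m2}\\
\Big\|\sum_{k=1}^n\|\Delta B_k\|\Big\|_p\le C_pK\,\|F_n\|_p
\qquad\text{for all }0<p<\infty .\label{m3}
\end{gather}
The constant $C_p$ depends only on $p$.
\end{theor}

We multiply each difference by an analytic function provided by the next
theorem. Truncation by outer functions, with an error that is quadratic in a
conjugate function, goes back to Bourgain \cite{b1,b2}. The rational
correction \eqref{phi} is what allows us to reach the threshold $2$.

\begin{theor}\label{one}
Let $z\in X$, $h\in H^1_0(\bT,X)$ and $f=z+h$. There are $\Phi\in H^\infty(\bT)$
and a measurable $b:\bT\to[0,4]$ such that
\begin{equation}\label{o1}
|\Phi|\le\lambda/2,\qquad\|\Phi h\|\le\lambda\|z\|,\qquad|1-\Phi|\le Kb,
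\end{equation}
and, for all $0<p\le1$,
\begin{equation}\label{o2}
\int_\bT(\|z\|+\|f\|)^p\,b\,dm\le c_p\Big(\int_\bT\|f\|^p\,dm-\|z\|^p\Big).
\end{equation}
Here $c_1=4$, and $c_p=34/p^2$ for $p<1$.
\end{theor}

\begin{proof}
If $z=0$, take $\Phi=0$ and $b=1$. Otherwise normalize $\|z\|=1$.

\medskip\noindent\textbf{Step 1.} Put
$$w=\|f\|,\qquad a=\log^+\frac{1+w}2,\qquad\psi=e^{-a-i\tilde a},
\qquad b=|1-\psi|^2 .$$
Then $a\in L^2$, $\psi\in H^\infty$, $|\psi|\le1$, and $\|h\|\le1+w\le2e^a$.
With $\eta=\lambda/2-1$ and $y=1-\psi$ define
\begin{equation}\label{phi}
\Phi=\psi\Big(1+\frac{\eta y}{\eta+y}\Big)=1-\frac{(1+\eta)y^2}{\eta+y}.
\end{equation}
Since $\re y\ge0$, we have $|\eta+y|\ge\max(\eta,|y|)$. Hence
$\Phi\in H^\infty$, $|\Phi|\le(1+\eta)e^{-a}$ and
$|1-\Phi|\le(1+\eta)b/\eta=Kb$. This proves \eqref{o1}.

\medskip\noindent\textbf{Step 2.} Let $\gamma(s)=e^s-1-s\ge0$. On $s\ge0$ this
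function increases, and $\gamma(s)\ge s^2/2\ge\gamma(-s)$. By \eqref{jensen},
\begin{equation}\label{gap}
\int_\bT\gamma(p\log w)\,dm\le\int_\bT w^p\,dm-1 .
\end{equation}
Where $w\le1$ we have $a=0$. Where $w>1$ we have $w=2e^a-1$, and so
$a\le\log w\le2a$. In both cases
\begin{equation}\label{comp}
\gamma(pa)\le\gamma(p\log w)\quad\text{and}\quad2\gamma(a)\le\gamma(\log w).
\end{equation}

\medskip\noindent\textbf{Step 3.} Let $p=1$. We have
$e^ab=2\cosh a-2\cos\tilde a\le2\gamma(a)+\tilde a^2$ and
$\int\tilde a^2\le\int a^2\le2\int\gamma(a)$. Therefore
$\int(1+w)b\le8\int\gamma(a)$. Now \eqref{comp} and \eqref{gap} give
\eqref{o2} with $c_1=4$.

\medskip\noindent\textbf{Step 4.} Let $p<1$. Since $|1-e^{-\xi}|\le|\xi|$ for
$\re\xi\ge0$, we have $\int b\le2\int a^2$. From $b\le4$ we get
$ab\le a^2/2+2b$, and thus
$$e^{pa}b=b+pab+\gamma(pa)b\le3b+a^2/2+4\gamma(pa).$$
Using $a^2\le2p^{-2}\gamma(pa)$ we obtain
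$$\int_\bT(1+w)^pb\,dm\le2\int_\bT e^{pa}b\,dm
\le2(13p^{-2}+4)\int_\bT\gamma(pa)\,dm .$$
Again \eqref{comp} and \eqref{gap} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\in\bT^{k-1}$ apply Theorem \ref{one} to $z=F_{k-1}(x)$ and
$h=\Delta F_k(x,\cdot)$. The formulas of Step 1 produce jointly measurable
functions $\Phi_k,b_k$ on $\bT^k$. Put $G_0=F_0$, $B_0=0$, and
$$\Delta G_k=\Phi_k\Delta F_k,\qquad\Delta B_k=(1-\Phi_k)\Delta F_k .$$
These define Hardy martingales, and \eqref{m1} holds. With
$u_k=\|F_{k-1}\|+\|F_k\|\le2F^*$ we have $\|\Delta B_k\|\le Ku_kb_k$.
Summing \eqref{o2} gives, for $0<p\le1$,
\begin{equation}\label{tel}
\bE_j\sum_{k>j}u_k^pb_k\le c_p\,(\bE_j\|F_n\|^p-\|F_j\|^p).
\end{equation}
The case $p=1$, $j=0$ yields \eqref{m2}.

For $p<1$ put $V=\sum u_k^pb_k$, so that
$\sum\|\Delta B_k\|\le K(2F^*)^{1-p}V$. By H\"older's inequality,
$$\bE\Big(\sum\|\Delta B_k\|\Big)^p\le K^p\big(\bE(2F^*)^p\big)^{1-p}(\bE V)^p .$$
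Then \eqref{max} and \eqref{tel} give \eqref{m3}.

For $p>1$ note that $\|\Delta B_j\|\le8KF^*$. Together with \eqref{tel} for
the exponent $1$, this gives $\bE_j\sum_{k\ge j}\|\Delta B_k\|\le12K\,\bE_jF^*$.
Now \eqref{garsia} and \eqref{max} give \eqref{m3}.
\end{proof}

\subsection{The Threshold and the Order of the Constant}

\begin{theor}\label{sharp}
Let $X=C(\bT^\bN)$, $0<p<\infty$ and $\lambda>0$. Suppose that every $X$ valued
Hardy martingale has a decomposition $F=G+B$ with
$$\|\Delta G_k\|\le\lambda\|F_{k-1}\|\quad\text{and}\quad
\Big\|\sum\|\Delta B_k\|\Big\|_p\le C\|F_n\|_p .$$
Then $\lambda>2$ and $C\ge d_p\lambda/(\lambda-2)$, where $d_p>0$ depends only
on $p$.
\end{theor}

\begin{proof}
\textbf{Step 1.} Fix $n$, and put $t=n^{-1/2}$ and $r=2^{-1/n}$. Define a Hardy
martingale in the variables $\zeta_j$ by $F_0=1$ and
$$F_k(\zeta)(\theta)=\prod_{j=1}^k e^{t\zeta_j}\,
\frac{r+\theta_j\zeta_j}{r(1+r\theta_j\zeta_j)},\qquad\theta\in\bT^\bN .$$
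As $\theta_j$ runs through $\bT$, the fraction runs through the whole circle
of radius $1/r$. With $S_k=t\sum_{j\le k}\re\zeta_j$ it follows that
$$\|F_k\|=r^{-k}e^{S_k},\qquad
\|\Delta F_k\|=(1+r^{-1}e^{t\re\zeta_k})\|F_{k-1}\| .$$
Since $\bE e^{pS_n}\le(\cosh pt)^n\le e^{p^2/2}$, we have $\|F_n\|_p\le2e^{p/2}$.

\medskip\noindent\textbf{Step 2.} Assume $\lambda\le2+t/4$. On the event
$\re\zeta_k\ge1/2$, which has probability $1/3$, we get
$$\|\Delta B_k\|\ge\|\Delta F_k\|-\lambda\|F_{k-1}\|\ge te^{S_{k-1}}/4 .$$
The number of such $k$ is at most $n$ and has mean $n/3$. So it is at least
$n/6$ with probability at least $1/5$. By Kolmogorov's inequality,
$\max|S_k|\ge2$ has probability at most $1/8$. Hence
$\sum\|\Delta B_k\|\ge\sqrt n/(24e^2)$ with probability at least $3/40$.
Thus $C\ge d_p'\sqrt n$ with $d_p'>0$.

\medskip\noindent\textbf{Summing up.} If $\lambda\le2$, every $n$ is allowed,
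which is impossible. If $2<\lambda\le9/4$, take
$n=\lfloor(4(\lambda-2))^{-2}\rfloor$. If $\lambda>9/4$, it suffices to note
that $C\ge1$, as one sees from $n=1$ and $F_0=0$.
\end{proof}

\subsection{Application: The Spaces with a Davis and Garsia Inequality}

Write $s_q(G)=(\sum_k\bE_{k-1}\|\Delta G_k\|^q)^{1/q}$. The next proof uses
Maurey's weighted transform \cite{ma2}, which also appears in
\cite[Lemma 3.3]{m3}. For related extrapolation results see \cite{gar,x2}.

\begin{theor}\label{dg}
For a complex Banach space $X$ and $2\le q<\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ has Hardy martingale cotype $q$.
\item[(ii)] For all $\lambda>2$ and $0<p<\infty$ there is $A$ such that the
decomposition of Theorem \ref{main} always satisfies
$\|s_q(G)\|_p+\big\|\sum\|\Delta B_k\|\big\|_p\le A\|F_n\|_p$.
\item[(iii)] There is $C$ such that every $X$ valued Hardy martingale is a sum
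$G+B$ of martingales satisfying \eqref{i3}.
\end{enumerate}
\end{theor}

\begin{proof}
Clearly (ii) implies (iii). In Steps 1 and 2 we assume \eqref{cot} and
$\|F_n\|_p<\infty$. By \eqref{m3}, only $s_q(G)$ has to be estimated.

\medskip\noindent\textbf{Step 1: (i) implies (ii) for $p\le q$.} Let
$\alpha=p/q$, $\varepsilon>0$ and
$$W_k=\varepsilon+\max_{j\le k}(\|G_j\|+\lambda\|F_j\|).$$
Then $\|G_0\|\le W_0$ and $\|G_k\|\le W_{k-1}$. Consider the Hardy martingale
with $Z_0=0$ and $\Delta Z_k=W_{k-1}^{\alpha-1}\Delta G_k$. Summation by parts
gives
$$Z_n=W_{n-1}^{\alpha-1}G_n-W_0^{\alpha-1}G_0
+\sum_{k=1}^{n-1}(W_{k-1}^{\alpha-1}-W_k^{\alpha-1})G_k .$$
For $s\ge1$ we have $1-s^{\alpha-1}\le(\alpha^{-1}-1)(s^\alpha-1)$. So the
$k$-th summand has norm at most $(\alpha^{-1}-1)(W_k^\alpha-W_{k-1}^\alpha)$,
and $\|Z_n\|\le(1+\alpha^{-1})W_n^\alpha$. By \eqref{cot},
$$V=\sum_kW_{k-1}^{p-q}\,\bE_{k-1}\|\Delta G_k\|^q\quad\text{satisfies}\quad
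\bE V\le C^q(1+\alpha^{-1})^q\,\bE W_n^p .$$
Since $s_q(G)^q\le W_n^{q-p}V$, H\"older's inequality gives
$$\bE s_q(G)^p\le(\bE W_n^p)^{1-\alpha}(\bE V)^\alpha
\le C^p(1+\alpha^{-1})^p\,\bE W_n^p .$$
Finally $W_n\le\varepsilon+(1+\lambda)F^*+\sum\|\Delta B_k\|$. Use \eqref{max}
and \eqref{m3}, and let $\varepsilon\to0$.

\medskip\noindent\textbf{Step 2: (i) implies (ii) for $p>q$.} Fix the first
$j-1$ variables and apply \eqref{cot} in the others. With \eqref{m1} this gives
$$\bE_{j-1}\sum_{k\ge j}\|\Delta G_k\|^q\le(C\lambda/2)^q\,\bE_{j-1}\|F_n\|^q .$$
Apply \eqref{garsia} with $\cG_j=\cF_{j-1}$,
$A_j=\sum_{k\le j}\bE_{k-1}\|\Delta G_k\|^q$ and $r=p/q$.

\medskip\noindent\textbf{Step 3: (iii) implies (i).} Put
$A_j=(\sum_{k\le j}\|\Delta F_k\|^q)^{1/q}$. By \eqref{i3} and \eqref{bg},
$\bE A_n\le2C\,\bE\|F_n\|$ for every Hardy martingale. Using this with the
first $j$ variables fixed, we get
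$$\bE_j(A_n-A_{j-1})\le\|\Delta F_j\|
+\bE_j\Big(\sum_{k>j}\|\Delta F_k\|^q\Big)^{1/q}\le(2+2C)\,\bE_jF^* .$$
Now \eqref{garsia} with $r=q$ and \eqref{max} give \eqref{cot}.
\end{proof}

\paragraph{Remark.} By \cite[Theorem 3.7]{m3}, $\cH(q)$ implies (iii) and hence
(ii). The space $\ell^\infty_2$ satisfies (i) but not $\cH(q)$.

\section{PL-Convexity: No Substitute for Hardy Martingale Cotype}

\begin{theor}\label{ex}
There are a separable reflexive complex Banach space $X$ and $c>0$ such that
\begin{equation}\label{pl}
\int_\bT\|x+\zeta y\|^2\,dm(\zeta)\ge\|x\|^2+\frac1{152}\|y\|^2,\qquad x,y\in X,
\end{equation}
and such that for every $n$ some $X$ valued Hardy martingale satisfies
\begin{equation}\label{bad}
F^*\le1\quad\text{and}\quad\sum_{k=1}^n\bE\|\Delta F_k\|\ge cn .
\end{equation}
\end{theor}

Inequality \eqref{pl} says that $X$ is $2$-uniformly PL-convex. By \cite{dgt}
this property does not depend on the exponent of the mean, so \eqref{i2} holds
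with $q=2$ for all $g(\zeta)=\zeta y$. On the other hand, \eqref{bad} gives
$\sum\bE\|\Delta F_k\|^q\ge c^qn$. By Theorem \ref{dg}, \eqref{i3} fails in $X$
for every $q$.

The building blocks of $X$ are duals of Sobolev type spaces on a discrete
cube. The real part of our martingale is a positive Riesz product, and so has
norm at most one. Its imaginary part is controlled by the Sobolev seminorm.
Iterated sums like those in the next paragraph were used by Bourgain \cite{b3}
and Y.~Qiu \cite{qiu} to produce superreflexive lattices without UMD. Riesz
products occur in Pisier's example for $L^1/H^1$, see \cite{dgt}.

\paragraph{A norm on a tree.} Let $T=\bigcup_{j=0}^{N-1}\{0,1\}^j$, and write
$I0,I1$ for the successors of $I\in T$. For $a\in\bC^T$ put $\nu_I(a)=0$ if
$I\in\{0,1\}^N$, and recursively
$$\nu_I(a)^2=\big(|a_I|^4+\nu_{I0}(a)^4\big)^{1/2}+\nu_{I1}(a)^2 .$$
Then $\nu=\nu_\emptyset$ is a norm which increases with each $|a_I|$. A branch
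$\sigma\in\{0,1\}^N$ passes through the nodes
$I_j(\sigma)=(\sigma_1,\dots,\sigma_{j-1})$, $1\le j\le N$. For $i=0,1$ let
$J_i(\sigma)=\{I_j(\sigma):\sigma_j=i\}$.

\begin{lemma}\label{tree}
For $a,b\in\bC^T$ and every branch $\sigma$,
\begin{gather}
\sum_{I\in J_1(\sigma)}|a_I|^2\le\nu(a)^2,\label{t1}\\
\nu(a)^4=\sum_I|a_I|^4\quad\text{if $a$ is supported on $J_0(\sigma)$},\label{t2}\\
\tfrac12\big(\nu(a+b)^2+\nu(a-b)^2\big)\le\nu(a)^2+3\nu(b)^2.\label{t3}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{t1}, follow the branch and use $\nu_I^2\ge|a_I|^2+\nu_{I1}^2$ and
$\nu_I\ge\nu_{I0}$. In \eqref{t2} the recursion reads
$\nu_I^4=|a_I|^4+\nu_{I0}^4$ on $J_0(\sigma)$ and $\nu_I=\nu_{I1}$ on
$J_1(\sigma)$. For \eqref{t3} consider the stronger property
$$\big(\tfrac12\|a+b\|^4+\tfrac12\|a-b\|^4\big)^{1/2}\le\|a\|^2+3\|b\|^2 .$$
It holds in $\bC$, where the square of the left side is at most
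$|a|^4+6|a|^2|b|^2+|b|^4$. By the triangle inequality in $\ell^2$, it passes
from two spaces to their $\ell^2$ sum and to their $\ell^4$ sum. Hence $\nu$
has this property.
\end{proof}

\paragraph{The spaces $X_{n,N}$.} Let
$\Omega=\{-1,1\}^{\{1,\dots,n\}\times T}$, with uniform probability $\mu$ and
coordinate functions $r_{k,I}$. For $\phi:\Omega\to\bC$ put
$\partial_{k,I}\phi(\omega)=(\phi(\omega)-\phi(\omega'))/2$, where $\omega'$ is
$\omega$ with the coordinate $(k,I)$ reversed. Let
$\nabla_k\phi=(\partial_{k,I}\phi)_{I\in T}$ and define
$$[\phi]^2=N^{1/2}\sum_{k=1}^n\int_\Omega\nu(\nabla_k\phi)^2\,d\mu,\qquad
\tn\phi=\inf\Big\{s+\frac{[\phi]^2}s:\ s>0,\ s\ge\|\phi\|_\infty\Big\}.$$
The map $(s,\phi)\mapsto[\phi]^2/s$ is convex and positively homogeneous, so
$\tn\cdot$ is a norm. For $\phi\ne0$ the infimum is attained at
$s=\max(\|\phi\|_\infty,[\phi])$. Moreover
\begin{equation}\label{eq}
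\max(\|\phi\|_\infty,2[\phi])\le\tn\phi\le2\max(\|\phi\|_\infty,[\phi]).
\end{equation}
Let $X_{n,N}$ be the space of functions $x:\Omega\to\bC$ with the norm
$$\|x\|=\max\{|\langle x,\phi\rangle|:\tn\phi\le1\},\qquad
\langle x,\phi\rangle=\int_\Omega x\phi\,d\mu .$$

\begin{lemma}\label{conv}
Each $X_{n,N}$ satisfies \eqref{pl}.
\end{lemma}

\begin{proof}
Choose $\phi,\psi$ with $\tn\phi=\tn\psi=1$, $\langle x,\phi\rangle=\|x\|$ and
$\langle y,\psi\rangle=\|y\|$. Let $s=\max(\|\phi\|_\infty,[\phi])$. Then
$s+[\phi]^2/s=1$ and $1/2\le s\le1$. Also $\|\psi\|_\infty\le1$ and
$[\phi],[\psi]\le1/2$.

\medskip\noindent\textbf{Step 1.} We perturb $\phi$ in the direction of a
M\"obius transformation. For $\zeta\in\bT$ put
$$\chi_\zeta=\bar\zeta\psi-\zeta s^{-2}\phi^2\bar\psi .$$
For each $\partial=\partial_{k,I}$ we have, pointwise,
$|\partial(s^{-2}\phi^2\bar\psi)|\le4|\partial\phi|+|\partial\psi|$. Hence
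$[\chi_\zeta]\le3$. Also $\|\chi_\zeta\|_\infty\le2$, so $\tn{\chi_\zeta}\le6$.

\medskip\noindent\textbf{Step 2.} Let $0\le t\le1/4$ and
$\phi_\zeta=\phi+t\chi_\zeta$. Since $2t\le s$,
$$2t\re(\bar\phi\chi_\zeta)=2t(1-s^{-2}|\phi|^2)\re(\bar\zeta\bar\phi\psi)
\le s^2-|\phi|^2 .$$
Thus $|\phi_\zeta|^2\le s^2+4t^2\le(s+4t^2)^2$. From $\chi_{-\zeta}=-\chi_\zeta$
and \eqref{t3} we get $\int[\phi_\zeta]^2dm\le[\phi]^2+27t^2$. Use $s+4t^2$ in
the infimum defining $\beta(\zeta)=\tn{\phi_\zeta}$. This gives
$$\int_\bT\beta\,dm\le s+4t^2+\frac{[\phi]^2+27t^2}s\le1+58t^2 .$$
Since $|\beta-1|\le6t$ and $\beta^2=1+2(\beta-1)+(\beta-1)^2$, we obtain
\begin{equation}\label{dual}
\int_\bT\tn{\phi_\zeta}^2\,dm\le1+152t^2 .
\end{equation}
For $t>1/4$ take instead $\phi_\zeta=\phi+t\bar\zeta\psi$. Then \eqref{dual}
holds because $(1+t)^2\le1+9t^2$.

\medskip\noindent\textbf{Summing up.} For every $t\ge0$,
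$$\|x\|+t\|y\|=\int_\bT\langle x+\zeta y,\phi_\zeta\rangle\,dm
\le(1+152t^2)^{1/2}\Big(\int_\bT\|x+\zeta y\|^2dm\Big)^{1/2}.$$
Optimizing in $t$ gives \eqref{pl}.
\end{proof}

\paragraph{The martingale.} Let $L$ be the upper half circle. Choose a smooth
real $v\ne0$ on $\bT$ which has mean zero and vanishes on $L$. Put
$u=-\tilde v$, and scale so that $w=u+iv\in H^\infty_0(\bT)$ satisfies
$|w|\le1$. A nonzero element of $H^\infty$ is nonzero almost everywhere, so
$$\kappa=\int_L|u|\,dm>0 .$$
We call the indices $\ell=(k-1)N+j$, $1\le j\le N$, the $k$-th block.

\begin{lemma}\label{mart}
If $N\ge n^2e^{2n}$, there is an $X_{n,N}$ valued Hardy martingale
$(M_\ell)_{\ell=0}^{nN}$ with
$$\|M_\ell\|\le2\quad\text{and}\quad
\bE\|M_{kN}-M_{(k-1)N}\|\ge\kappa/16,\qquad1\le k\le n .$$
\end{lemma}

\begin{proof}
\textbf{Step 1 (Definition).} Let $\xi\in\bT^{nN}$ and $\alpha=N^{-1/2}$. The
$k$-th block determines a branch $\sigma^k$: we put $\sigma^k_j=0$ if
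$\xi_{(k-1)N+j}\in L$, and $\sigma^k_j=1$ otherwise. For $\ell=(k-1)N+j$ let
$$\rho_\ell=r_{k,I_j(\sigma^k)},\qquad\partial_\ell=\partial_{k,I_j(\sigma^k)} .$$
The choice of $\rho_\ell$ depends only on $\xi_1,\dots,\xi_{\ell-1}$. For fixed
$\xi$, the $\rho_\ell$ are distinct coordinates of $\Omega$. Put $P_0=M_0=1$ and
$$P_\ell=P_{\ell-1}(1+\alpha u(\xi_\ell)\rho_\ell),\qquad
\Delta M_\ell=\alpha w(\xi_\ell)P_{\ell-1}\rho_\ell .$$
Then $M$ is a Hardy martingale, and $M_\ell=P_\ell+iQ_\ell$ with
$Q_\ell=\alpha\sum_{l\le\ell}v(\xi_l)P_{l-1}\rho_l$.

\medskip\noindent\textbf{Step 2 (Upper estimate).} Fix $\xi$. Since
$P_\ell\ge0$ and $\int P_\ell\,d\mu=1$, \eqref{eq} gives $\|P_\ell\|\le1$. Also
$\int P_\ell^2d\mu\le(1+1/N)^{nN}\le e^n$. The function $P_{l-1}$ does not
involve the coordinate $\rho_l$, so
$\langle P_{l-1}\rho_l,\phi\rangle=\langle P_{l-1}\rho_l,\partial_l\phi\rangle$.
As $v=0$ on $L$, only nodes from the sets $J_1(\sigma^k)$ contribute to
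$Q_\ell$. By the Cauchy--Schwarz inequality and \eqref{t1},
\begin{align*}
|\langle Q_\ell,\phi\rangle|
&\le\alpha e^{n/2}\sum_{k=1}^n\sum_{I\in J_1(\sigma^k)}
\|\partial_{k,I}\phi\|_{L^2(\mu)}\\
&\le\alpha e^{n/2}(nN)^{1/2}\Big(\sum_{k=1}^n\int_\Omega\nu(\nabla_k\phi)^2d\mu\Big)^{1/2}
=e^{n/2}n^{1/2}N^{-1/4}[\phi]\le[\phi].
\end{align*}
Hence $\|Q_\ell\|\le1$ and $\|M_\ell\|\le2$.

\medskip\noindent\textbf{Step 3 (Lower estimate).} Fix $\xi$ and $k$. Let
$\Lambda$ be the set of $\ell$ in the $k$-th block with $\xi_\ell\in L$. Choose
$\varepsilon_\ell=\pm1$ with $\varepsilon_\ell u(\xi_\ell)=|u(\xi_\ell)|$, and put
$$\phi=\sin\Big(\alpha\sum_{\ell\in\Lambda}\varepsilon_\ell\rho_\ell\Big).$$
The vector $\nabla_k\phi$ is supported on $J_0(\sigma^k)$ and has entries of
modulus at most $\alpha$. The other gradients vanish. By \eqref{t2},
$\nu(\nabla_k\phi)\le N^{-1/4}$. So $[\phi]\le1$ and $\tn\phi\le2$.

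The function $\phi$ is real, has mean zero, and is independent of $P_{(k-1)N}$.
Independence of the $\rho_\ell$ gives
$$\re\langle M_{kN}-M_{(k-1)N},\phi\rangle=\langle P_{kN},\phi\rangle
=\im\prod_{\ell\in\Lambda}\big(\cos\alpha+i\alpha|u(\xi_\ell)|\sin\alpha\big).$$
The product has modulus at least $(\cos\alpha)^N\ge1/2$. Its argument is
$\vartheta=\sum_\Lambda\arctan(\alpha|u(\xi_\ell)|\tan\alpha)$. Since
$s/2\le\arctan s\le s$ on $[0,2]$,
$$\frac1{2N}\sum_{\ell\in\Lambda}|u(\xi_\ell)|\le\vartheta
\le\frac{\tan\alpha}\alpha\le\tan1<\frac\pi2 .$$
Thus $\sin\vartheta\ge\vartheta/2$, and
$$\|M_{kN}-M_{(k-1)N}\|\ge\frac1{16N}\sum_{\ell\in\Lambda}|u(\xi_\ell)| .$$
The right side has expectation $\kappa/16$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $X$ be the $\ell^2$ sum of the finite dimensional spaces $X_{n,N(n)}$, where
$N(n)=\lceil n^2e^{2n}\rceil$. It is separable and reflexive, and it satisfies
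\eqref{pl} by Lemma \ref{conv}. It remains to merge each block of Lemma
\ref{mart} into a single step. We use the substitution method of Bourgain
\cite{b3}.

Convolve each $M_{kN}$ with the Fej\'er kernel of degree $d$ in all $nN$
variables, and call the result $M'_k$. Then $\|M'_k\|\le2$, and for large $d$
we have $\bE\|M'_k-M'_{k-1}\|\ge\kappa/20$ for all $k\le n$. Every frequency of
$M'_k-M'_{k-1}$ has entries of modulus at most $d$. Its last nonzero entry is
positive and lies in the $k$-th block.

For $\xi\in\bT^{nN}$ and $\zeta\in\bT^n$ define
$$(\xi\star\zeta)_{(k-1)N+j}=\xi_{(k-1)N+j}\,\zeta_k^{(d+1)^j},\qquad
F^\xi_k(\zeta)=\tfrac12M'_k(\xi\star\zeta).$$
Since $(d+1)^j>d\sum_{1\le i<j}(d+1)^i$, the difference $\Delta F_k^\xi$ contains
only positive powers of $\zeta_k$. It does not depend on the later variables.
So $F^\xi$ is a Hardy martingale in the unit ball. By translation invariance,
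the average over $\xi$ of $\sum_k\bE\|\Delta F^\xi_k\|$ is at least
$n\kappa/40$. Hence some $\xi$ gives \eqref{bad} with $c=\kappa/40$.
\end{proof}

\paragraph{Consequence for renormings.} A norm is uniformly Hardy convex if for
each $\varepsilon>0$ there is $\delta>0$ such that $\int\|z+h\|\,dm\ge1+\delta$
whenever $\|z\|=1$, $h\in H^1_0(\bT,X)$ and $\int\|h\|\,dm\ge\varepsilon$. For
such a norm, the conditions $\|z\|\le1$ and $\int\|h\|\,dm\ge\varepsilon$ imply
$$\int_\bT\|z+h\|\,dm-\|z\|\ge\delta'=\min(\varepsilon\delta/4,\varepsilon/2).$$
Indeed, use homogeneity if $\|z\|\ge\varepsilon/4$, and the triangle inequality
otherwise. A Hardy martingale with $F^*\le1$ therefore satisfies
$$\bE_{k-1}\|\Delta F_k\|\le\varepsilon
+\frac2{\delta'}\big(\bE_{k-1}\|F_k\|-\|F_{k-1}\|\big),$$
and so $\sum_{k\le n}\bE\|\Delta F_k\|\le\varepsilon n+2/\delta'$. For
$\varepsilon<c$ and large $n$ this contradicts \eqref{bad}. After rescaling
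$F$ and changing $c$, \eqref{bad} holds for every equivalent norm. Hence the
space of Theorem \ref{ex} has no equivalent uniformly Hardy convex norm.

\end{document}
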